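\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{{\mathcal M}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title[Vertex heights and tropical moduli]
{Vertex heights and moduli of rational tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mikhalkin's theorem that rational tropical
curves with $n$ marked points form a simply balanced complex, and
hence a smooth tropical variety, of dimension $n-3$. When a curve is
hung by one end, its vertices partition the pairs of remaining ends.
The lattices of the cones, the balancing condition and the required
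transversal spaces are all read from this partition.
\end{abstract}
\maketitle

The purpose of this note is to reprove Theorem 1 of \cite{Mi}.
Today the smoothness of $\MM_{0,n}$ is usually obtained by identifying
it with the Bergman fan of a complete graph, see \cite{AK} and
\cite{FR}. We keep the coordinates of those papers but work directly
with the cones of combinatorial types. The argument needs no matroids,
no subdivision and no reduction to $n=4$, and it quotes no earlier
result. The whole proof is in Section \ref{s-main}. Its sources are
discussed in Section \ref{s-compare}, and Section \ref{s-five}
illustrates it on $\MM_{0,5}$.

\section{Introduction: simply balanced complexes}
We recall the definitions of \cite{Mi} in the case we need, that of
complexes in $\R^N$ whose facets all have weight 1.

Let $Y\subset\R^N$ be a rational polyhedral complex of pure dimension
$k$. For a polyhedron or an affine space $F$ we write $\Lambda_F$ for
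the lattice of integer vectors parallel to $F$. Consider a face $E$ of
dimension $k-1$, the facets $F_1,\dots,F_l$ containing it, and an affine
space $L$ of dimension $N-k$ and rational slope through an interior
point of $E$. (Interiors are always relative.) For a small generic
$v\in\R^N$ put
$$\iota_L=\sum_{j\,:\,F_j\cap(L+v)\neq\emptyset}
[\Z^N:\Lambda_{F_j}+\Lambda_L].$$

\begin{defn}[cf. \cite{Mi}, Section 1]\label{def-sb}
The complex $Y$ is {\em balanced} if $\iota_L$ does not depend on $v$,
whatever $E$ and $L$ are. It is {\em simply balanced} if, moreover,
for each $E$ and each $F_j$ one can choose $L$ with two properties:
\begin{itemize}
\item[(a)] $\iota_L=1$, and $L+v$ meets $F_j$ for some small generic $v$;
\item[(b)] for every small $v$, generic or not, some affine hyperplane
of $L+v$ meets $Y$ in exactly one point and leaves all of
$Y\cap(L+v)$ on one side.
\end{itemize}
\end{defn}

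The {\em regular} functions on $Y$ are locally the restrictions of
tropical Laurent polynomials, i.e. of maxima of finitely many affine
functions with integer slopes. In particular integer linear forms are
regular. A {\em (smooth) tropical variety} is a space with a sheaf of
functions that is locally isomorphic to a simply balanced complex
with its regular functions.

\section{Hanging curves and their moduli space}\label{s-main}
A rational tropical curve with $n\ge3$ marked points is a metric tree
$X$ with finitely many edges, all of whose vertices have valence at
least 3, and with $n$ unbounded edges whose ends are marked
$1,\dots,n$. We do not count the ends as vertices or as points of $X$.
Forgetting the metric leaves the {\em combinatorial type} of $X$.

The lengths of the bounded edges parameterize the curves of one type
by an open orthant. On the boundary of the orthant some edges have
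length zero and are contracted. The space $\MM_{0,n}$ is glued in this
way from finitely many closed orthants. The maximal ones belong to the
3-valent types and have dimension $k=n-3$. Those of dimension $k-1$
belong to the types with one 4-valent vertex and all other vertices
3-valent.

\begin{theorem}[\cite{Mi}]\label{thm}
For $n\ge3$ the space $\MM_{0,n}$ embeds in $\R^N$, where
$N=\binom{n-1}{2}-1$, as a simply balanced complex of dimension $n-3$.
This makes it a smooth tropical variety, and on every combinatorial
type the lengths of the edges are regular functions.
\end{theorem}

\begin{proof}
Hang $X$ by the end $n$. For $a<n$ let $\ell_a\subset X$ be the line
from the end $a$ to the end $n$. These lines cover $X$, and two of them,
$\ell_a$ and $\ell_b$, share the ray going up from the vertex where
they {\em merge}. So there is a {\em height} function $h:X\to\R$,
unique up to an additive constant, that maps each $\ell_a$
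isometrically onto $\R$ and increases towards $n$.
Let $x_{ab}$ be the height at which $\ell_a$ and $\ell_b$ merge.
Writing $P$ for the set of unordered pairs in $\{1,\dots,n-1\}$,
we get a map
$$\phi:\MM_{0,n}\to\R^P/\R(1,\dots,1)=\R^N,\qquad X\mapsto(x_{ab}).$$
The lattice $\Z^N$ is the image of $\Z^P$.

The {\em block} $B_w\subset P$ of a vertex $w$ is the set of pairs that
merge at $w$. The blocks are non-empty, they partition $P$, and they
depend only on the type of $X$. If $e_S$ denotes the indicator vector of
$S\subset P$, then
\begin{equation}\label{eq-phi}
\phi(X)=\sum_w h(w)\,e_{B_w}.
\end{equation}
The length of a bounded edge is the difference of the heights of its
vertices. On a fixed type it is therefore a linear form
$x_{ab}-x_{cd}$, which is regular. The three lemmas below give the
remaining assertions.
\end{proof}

\begin{lem}\label{lem-emb}
The map $\phi$ is a homeomorphism onto the set $Y\subset\R^N$ given by
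\begin{equation}\label{eq-ultra}
x_{ac}\le\max\{x_{ab},x_{bc}\}\qquad\text{for all distinct }a,b,c.
\end{equation}
It takes the orthants linearly onto the cones of a rational fan. For
each such cone $F$, the lattice $\Lambda_F$ consists of the integer
vectors that are constant on every block of the corresponding type.
\end{lem}

\begin{proof}
The points of height $t$ on $\ell_a$ and $\ell_b$ coincide exactly when
$t\ge x_{ab}$. Gluing $n-1$ copies of $\R$ by this rule recovers $X$,
so $\phi$ is injective. For an arbitrary $x$ the rule is transitive if
and only if \eqref{eq-ultra} holds. In that case it attaches each
$\ell_b$ to $\ell_1\cup\dots\cup\ell_{b-1}$ along the ray
$t\ge\min_{a<b}x_{ab}$, so it produces a curve $X$ with $\phi(X)=x$.

Fix a type. As it is a tree, passing from the edge lengths to the vertex
heights modulo a common shift is a linear change of coordinates,
invertible over $\Z$. By \eqref{eq-phi} the map $\phi$ just repeats each
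height along its block. This gives $\Lambda_F$. Formula \eqref{eq-phi}
stays true when edges shrink to zero, so $\phi$ is a linear injection on
each closed orthant. Hence it is continuous and closed. Finally, an
intersection of image cones is a convex union of common faces, so it
is a common face.
\end{proof}

If $n=3$, then $Y$ is a point and we are done. From now on $n\ge4$.

\begin{lem}\label{lem-bal}
The fan $Y$ is balanced.
\end{lem}

\begin{proof}
Let $E$ be a cone of dimension $k-1$ and $w$ the 4-valent vertex of its
type. Three branches hang from $w$. Thus
$$B_w=S_1\sqcup S_2\sqcup S_3,$$
where $S_j$ consists of the pairs with one end in each of the two
branches other than the $j$th. The facet $F_j\supset E$, $j=1,2,3$,
is obtained by letting those two branches merge below $w$. This makes
$S_j$ a block of its own and lowers its height. Put $u_j=-e_{S_j}$.
Near an interior point of $E$ the facet $F_j$ coincides with the
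half-space $\operatorname{span}(E)+\R_{\ge0}u_j$, and by
Lemma \ref{lem-emb}
\begin{equation}\label{eq-bal}
\Lambda_{F_j}=\Lambda_E\oplus\Z u_j,\qquad
u_1+u_2+u_3=-e_{B_w}\in\Lambda_E.
\end{equation}

This is balancing in its familiar form. To translate it into
Definition \ref{def-sb}, present $L$ as a fiber of a linear map
$\pi:\R^N\to\R^k$ with $\pi(\Z^N)=\Z^k$. Take a basis
$f_1,\dots,f_{k-1}$ of $\Lambda_E$ and set
$$\delta(u)=\det(\pi f_1,\dots,\pi f_{k-1},\pi u).$$
If $\delta(u_j)=0$, then $\dim\pi(F_j)<k$ and a generic $L+v$ misses
$F_j$. Otherwise $[\Z^N:\Lambda_{F_j}+\Lambda_L]=|\delta(u_j)|$, and
for small generic $v$ the space $L+v$ meets $F_j$ exactly when
$\delta(v)$ has the sign of $\delta(u_j)$. By \eqref{eq-bal} the three
numbers $\delta(u_j)$ add up to zero. So both signs of $\delta(v)$ give
\begin{equation}\label{eq-iota}
\iota_L=\tfrac12\bigl(|\delta(u_1)|+|\delta(u_2)|+|\delta(u_3)|\bigr),
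\end{equation}
which does not depend on $v$.
\end{proof}

\begin{lem}\label{lem-simple}
The fan $Y$ is simply balanced.
\end{lem}

\begin{proof}
We keep the notation and treat the facet $F_1$. Draw its tree in the
plane, hanging from $n$, and renumber the other ends from left to right.
This only permutes the coordinates of $\R^P$. Let $L$ be the fiber,
through an interior point of $E$, of the projection to the consecutive
pairs,
$$\pi(x)=(x_{12},x_{23},\dots,x_{n-2,n-1})\in\R^{n-2}/\R(1,\dots,1)=\R^k.$$

(a) The two branches below any vertex of the tree carry adjacent
intervals of markings. Hence {\em each block of $F_1$ contains exactly
one consecutive pair}. So $\pi$ maps $\Lambda_{F_1}$ isomorphically
onto $\Z^k$, i.e. $|\delta(u_1)|=1$. Since $S_2\sqcup S_3$ is a block of
$F_1$, one of its two parts, say $S_2$, contains no consecutive pair.
Then $\delta(u_2)=0$ and $\delta(u_3)=-\delta(u_1)$. Now \eqref{eq-iota}
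gives $\iota_L=1$, and $L+v$ meets $F_1$ for small $v$ with
$\delta(v)\delta(u_1)>0$.

(b) Any translate of $L$ is obtained by fixing numbers $x_{a,a+1}=y_a$
and leaving the other $x_{ab}$ free. If a point $x$ of the translate
lies in $Y$, then repeated use of \eqref{eq-ultra} gives
$$x_{ab}\le\hat x_{ab}:=\max\{y_a,\dots,y_{b-1}\},\qquad a<b.$$
The point $\hat x$ lies in the same translate. It also satisfies
\eqref{eq-ultra}, because the segment between $a$ and $c$ is covered by
the segments from $a$ to $b$ and from $b$ to $c$. So
$\sum x_{ab}\le\sum\hat x_{ab}$ on the intersection of $Y$ with the
translate, with equality only at $\hat x$. The required hyperplane is
$\sum x_{ab}=\sum\hat x_{ab}$.
\end{proof}

\section{Double ratios and Bergman fans}\label{s-compare}
Nothing in this section is needed for Theorem \ref{thm}. We first check
that our tropical structure is the original one.

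The embedding of \cite{Mi} has one coordinate for each {\em double
ratio}. For distinct ends $a,b,c,d$ this is the length of the overlap of
the paths from $a$ to $b$ and from $c$ to $d$, counted negatively if they
run through it in opposite directions.

\begin{prop}
The double ratios define the same tropical structure on $\MM_{0,n}$ as
$\phi$ does, and their image is simply balanced as well.
\end{prop}

\begin{proof}
Cut $X$ at a height $T$ above all vertices. What remains of $\ell_a$ and
$\ell_c$ overlaps in length $T-x_{ac}$. The path from $a$ to $b$ is the
chain $\ell_a-\ell_b$, and the signed overlap is bilinear. So for
$a,b,c<n$ the double ratio equals
$$x_{ad}+x_{bc}-x_{ac}-x_{bd}\quad\text{if }d<n,\qquad
x_{bc}-x_{ac}\quad\text{if }d=n.$$
Up to sign this lists all double ratios. They are integer linear forms
on $\R^N$, and those of the second kind generate all such forms. Thus
in a suitable lattice basis their image is
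$Y\times\{0\}\subset\R^N\times\R^s$, with the same regular functions.
The proof of Lemma \ref{lem-bal} applies unchanged, and in
Lemma \ref{lem-simple} we replace $L$ by $L\times\R^s$.
\end{proof}

\begin{rmk}
Smoothness is now often defined by taking Bergman fans of matroids as
the local models, cf. \cite{FR}. Lemma \ref{lem-emb} covers this
definition too. Indeed, \eqref{eq-ultra} says that for every $t$ the
pairs with $x_{ab}\le t$ are the edges of a disjoint union of complete
graphs, i.e. form a flat of the graph $K_{n-1}$. This is the description
of its Bergman fan by chains of flats.
\end{rmk}

\begin{rmk}
Several ingredients are borrowed. The correspondence between rooted
trees and solutions of \eqref{eq-ultra}, called ultrametrics, is
classical, see \cite[Theorem 7.2.5]{SeSt}. Its use as a coordinate system
on the space of trees comes from \cite[Section 4]{AK} and
\cite[Example 7.2]{FR}, which are the closest predecessors of this note.
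The usual proof that a Bergman fan is balanced also rests on a partition,
namely the one given by the flats covering a fixed flat.
The point $\hat x$ is the subdominant ultrametric of a weighted path,
cf. \cite{Ar}, and is called a comb in \cite{LU}. Related
parameterizations of planar trees appear in \cite[Section 5]{SW} and
\cite[Section 6]{DM}. Our contribution is the observation that the
blocks, with the consecutive pairs as their representatives, verify all
of Definition \ref{def-sb} on the undivided cones.
\end{rmk}

\begin{rmk}
Let us compare the proofs. In \cite{Mi} the tree is reconstructed from
its double ratios, balancing is computed for $n=4$, and the double
ratios are then shown to respect a local splitting
$\MM_{0,4}\times\R^{n-4}$. The spaces $L$ and the hyperplanes of
Definition \ref{def-sb} are not exhibited there. In \cite{GKM}, following
\cite{SS}, the coordinates are the distances between the ends modulo an
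$n$-dimensional subspace. This gives a balanced fan, but smoothness is
not addressed.

The route through \cite{AK} and \cite{FR} quotes the correspondence
between trees and ultrametrics, identifies the ultrametrics with a
Bergman fan by means of minimal spanning trees, and compares the result
with the fan of \cite{GKM}. The lattices and the balancing come from the
subdivision by chains of flats, and (a) and (b) would still have to be
deduced for Bergman fans. In Section \ref{s-main} the lattices are
visible in \eqref{eq-phi}, balancing is the identity
$B_w=S_1\sqcup S_2\sqcup S_3$, and one coordinate projection gives both
(a) and (b).
\end{rmk}

\section{Five marked points}\label{s-five}
For $n=5$ there are six pairs, and $Y$ is a 2-dimensional fan in $\R^5$.
Let $E$ be the ray of curves whose only bounded edge separates $1,2$
from $3,4,5$. The lower vertex has the block $\{12\}$. The upper vertex
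$w$ is 4-valent, and its branches carry $\{1,2\}$, $\{3\}$ and $\{4\}$.
Therefore
$$S_1=\{34\},\qquad S_2=\{14,24\},\qquad S_3=\{13,23\}.$$
The blocks of $F_1$ are $\{12\}$, $\{13,14,23,24\}$ and $\{34\}$,
represented by the consecutive pairs $12$, $23$ and $34$. Up to sign
$\delta(x)=x_{23}-x_{34}$. Its values on $u_1,u_2,u_3$ are $1,0,-1$.
So $\pi$ lays $F_1$ and $F_3$ on opposite sides of $\pi(E)$ and
collapses $F_2$.

The fiber of $Y$ over an interior point of $\pi(E)$ is given by
$y_1<y_2=y_3$. By \eqref{eq-ultra} it has $x_{13}=y_2$, and in the
coordinates $(x_{14},x_{24})$ it is the part of the tropical line with
vertex $(y_1,y_1)$ on which both coordinates are at most $y_2$. Two of
its legs are infinite. The third stops at $(y_2,y_2)$, and this is the
point $\hat x$ at which the hyperplane of Lemma \ref{lem-simple}
touches $Y$.

\begin{thebibliography}{99}

\bibitem{Ar} Ardila, F., Subdominant matroid ultrametrics,
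http://arxiv.org/abs/math/0404370.

\bibitem{AK} Ardila, F., Klivans, C. J., The Bergman complex of a matroid
and phylogenetic trees, {\em J. Combin. Theory Ser. B} {\bf 96} (2006),
38--49.

\bibitem{DM} Devadoss, S. L., Morava, J., Diagonalizing the genome I:
navigation in tree spaces, http://arxiv.org/abs/1009.3224.

\bibitem{FR} Fran\c{c}ois, G., Rau, J., The diagonal of tropical matroid
varieties and cycle intersections, http://arxiv.org/abs/1012.3260.

\bibitem{GKM} Gathmann, A., Kerber, M., Markwig, H., Tropical fans and
the moduli spaces of tropical curves, {\em Compos. Math.} {\bf 145}
(2009), 173--195.

\bibitem{LU} Lambert, A., Uribe Bravo, G., The comb representation of
compact ultrametric spaces, http://arxiv.org/abs/1602.08246.

\bibitem{Mi} Mikhalkin, G., Moduli spaces of rational tropical curves,
http://arxiv.org/abs/0704.0839.

\bibitem{SeSt} Semple, C., Steel, M., {\em Phylogenetics},
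Oxford University Press, 2003.

\bibitem{SS} Speyer, D., Sturmfels, B., The tropical Grassmannian,
{\em Adv. Geom.} {\bf 4} (2004), 389--411.

\bibitem{SW} Speyer, D., Williams, L., The tropical totally positive
Grassmannian, {\em J. Algebraic Combin.} {\bf 22} (2005), 189--210.

\end{thebibliography}
\end{document}
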